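\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Observation}

\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\CC}{\mathscr C}
\newcommand{\F}{\mathscr F}
\newcommand{\GG}{\mathscr G}
\newcommand{\I}{\mathscr I}
\newcommand{\PP}{\mathscr P}
\newcommand{\Sp}{\mathscr S}
\newcommand{\UU}{\mathscr U}
\newcommand{\bk}{\boldsymbol{\beta}\kappa}
\newcommand{\rest}{\mathord{\upharpoonright}}

\begin{document}

\title{Lower bounds for square compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E55, 54D20; Secondary 03E05, 54B10}
\keywords{square compact cardinal, Lindel\"of space, square principle,
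Ramsey cardinal, measurable cardinal}

\begin{abstract}
We show that an uncountable $2^\kappa$-square compact cardinal $\kappa$ is
Ramsey, and that under GCH it is measurable. Already $\kappa^+$-square
compactness yields an inner model with proper classes of strong and of Woodin
cardinals. This raises the lower bound of weak compactness, which goes back to
Hajnal and Juh\'asz, and corrects an upper bound stated by Buhagiar and
D\v{z}amonja.
\end{abstract}

\maketitle

\section{Introduction}

Hajnal and Juh\'asz \cite{HJ} studied the cardinals $\kappa$ at which the
analogue of compactness is preserved by finite products. Call a space
\emph{$(<\kappa)$-compact} if each of its open covers has a subcover with fewer
than $\kappa$ members. Buhagiar and D\v{z}amonja \cite{BD} graded the property
by the weight of the factors.

\begin{defn}
A cardinal $\kappa$ is \emph{$\lambda$-square compact} if $X\times X$ is
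$(<\kappa)$-compact whenever $X$ is a $(<\kappa)$-compact Hausdorff space of
weight at most $\lambda$. It is \emph{square compact} if this holds for every
$\lambda$.
\end{defn}

Strongly compact cardinals are square compact. In the other direction, an
uncountable $2^\kappa$-square compact $\kappa$ is weakly compact \cite{HJ}. The
first part of the main theorem of \cite{BD} lowers the weight here to $\kappa$
when $\kappa^{<\kappa}=\kappa$, and Marun \cite{Mar} removed that assumption. To
our knowledge, weak compactness has remained the best lower bound, even for full
square compactness.

In this paper we go beyond it (Theorem \ref{main}). If $\kappa$ is uncountable
and $\lambda$-square compact, then $\square(\mu)$ fails at every regular
$\mu\in[\kappa,\lambda]$. For $\lambda=\kappa^+$ this gives an inner model with
a proper class of strong cardinals and a proper class of Woodin cardinals. For
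$\lambda=2^\kappa$ we show that $\kappa$ itself is large: it is Ramsey and
$\Pi^1_n$-indescribable for all $n$, and under GCH it is measurable. In
particular the first weakly compact cardinal $\kappa$ is never $2^\kappa$-square
compact. This contradicts the second part of the main theorem of \cite{BD}. We
explain in Section \ref{S:main} that the argument given there applies to weights
below $2^\kappa$ only. We do not settle whether square compactness implies
strong compactness.

The closest earlier work is that of Usuba on products of Lindel\"of spaces. In
\cite{U2} he obtained two Lindel\"of spaces whose product has a closed discrete
subset of size $>2^{\aleph_0}$, assuming CH and either $\square(\omega_2)$ or a
Kurepa tree. In \cite{U1} he forced the first $\omega_1$-strongly compact
cardinal to be the supremum of the Lindel\"of degrees of squares of Lindel\"of
spaces. The latter result does not by itself bound the consistency strength of
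square compactness, since one would need square compactness to survive the
forcing. Our Theorem \ref{T:sq} produces two Lindel\"of spaces whose product has
Lindel\"of degree $\mu$ from $\square(\mu)$ alone, for any regular
$\mu>2^{\aleph_0}$.

Several of our tools are borrowed. Section \ref{S:sq} uses Todorcevic's walks on
ordinals \cite{T}, with labels attached to the points of a walk as in the
colouring theorems of Shelah \cite{Sh} and Rinot \cite{R}. The tree of Section
\ref{S:tree} is modelled on the filter games of Holy and Schlicht \cite{HS}, see
also \cite{FMZ}. The way its nodes are split adapts the resolution of points of
uncountable character used by Dow \cite{D} and Usuba \cite{U2}. The device of
two subspaces of a \v{C}ech--Stone compactification that share only the isolated
points is due to Nov\'ak \cite{N}.

\section{Notation and preliminary observations}

Spaces are Hausdorff, filters are proper, and $\kappa$ is an uncountable
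cardinal. We identify $\PP(\mu)$ with the Tychonoff product $2^\mu$. Let $\F$ be
a filter on a set $X$. A subset of $X$ is \emph{$\F$-positive} if it meets every
member of $\F$, and it is \emph{measured} by $\F$ if it or its complement is in
$\F$. A \emph{$(<\kappa)$-algebra} on $X$ is a nonempty family of subsets of $X$
closed under complements and under unions of fewer than $\kappa$ sets.

We start from the known lower bound.

\begin{thm}[\cite{HJ}, {\cite[Theorem 5.1]{BD}}, \cite{Mar}]\label{T:wc}
An uncountable cardinal $\kappa$ is $\kappa$-square compact if and only if it is
weakly compact.
\end{thm}

\begin{obs}\label{O:prod}
Let $\kappa$ be $\lambda$-square compact, and let $X,Y$ be $(<\kappa)$-compact
spaces of weight $\le\lambda$. Then $X\times Y$ is $(<\kappa)$-compact, being
closed in $(X\oplus Y)^2$. If $X$ and $Y$ are subspaces of one space, then
$X\cap Y$ is $(<\kappa)$-compact too, since it embeds as a closed subspace of
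$X\times Y$.
\end{obs}

A \emph{cluster point} of a filter $\F$ on a space is a point lying in the
closure of every member of $\F$. For regular $\kappa$, a space $X$ is
$(<\kappa)$-compact if and only if every $(<\kappa)$-complete filter on the set
$X$ has a cluster point in $X$. Every compact $\F$-positive set contains a
cluster point of $\F$.

The space $\bk$ of ultrafilters on $\kappa$ has weight $2^\kappa$. We identify
principal ultrafilters with points, so that $\kappa$ is a discrete subspace of
$\bk$. The space of non-principal ultrafilters on $\omega$ is $\omega^*$. The
image of an ultrafilter $u$ under a function $f$ is
$f(u)=\{a:f^{-1}[a]\in u\}$, and it depends continuously on $u$.

Suppose that a subspace $X\subseteq\bk$ and a filter $\F$ on $X$ are given. For
$E\subseteq\kappa$ we write $[E]=\{u\in X:E\in u\}$. Thus $u\in\bk$ is a cluster
point of $\F$ exactly when $[E]$ is $\F$-positive for all $E\in u$. A family
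$\GG\subseteq\PP(\kappa)$ is \emph{compatible} with $\F$ if $[G]$ is
$\F$-positive for all $G\in\GG$.

\begin{obs}\label{O:comp}
Let $\GG$ be a filter on $\kappa$ compatible with $\F$. The sets $E$ for which
$[E]$ is not $\F$-positive form an ideal disjoint from $\GG$. Hence $\F$ has a
cluster point $u\in\bk$ with $\GG\subseteq u$. If $\F$ and $\GG$ are
$(<\kappa)$-complete, then so is the filter $\F[\GG]$ generated by $\F$ and the
sets $[G]$, $G\in\GG$.
\end{obs}

Weak compactness will be used through inaccessibility and the following standard
fact.

\begin{lemma}\label{L:ext}
Let $\kappa$ be weakly compact, let $\F$ be a $(<\kappa)$-complete filter on a
set $X$, and let $A_i\subseteq X$ for $i<\kappa$. Then $\F$ extends to a
$(<\kappa)$-complete filter measuring every $A_i$.
\end{lemma}

\begin{proof}
Put $A_i^1=A_i$ and $A_i^0=X\setminus A_i$. Consider the tree of those
$x\in2^\beta$, $\beta<\kappa$, for which $\bigcap_{i<\beta}A_i^{x(i)}$ is
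$\F$-positive. As $2^{|\beta|}<\kappa$, its levels are nonempty and of size
$<\kappa$. So it has a cofinal branch. The intersections along this branch,
together with $\F$, generate the required filter.
\end{proof}

One of our results uses the following hypothesis, which says that the
Rudin--Keisler order on $\omega^*$ is not downward directed.
\begin{enumerate}
\item[$(*)$] There are $p,q\in\omega^*$ such that no element of $\omega^*$ is an
image of both $p$ and $q$.
\end{enumerate}
Any two non-isomorphic selective ultrafilters witness $(*)$, because selective
ultrafilters are minimal in that order. Such a pair exists under CH, see
\cite{CN}.

\section{Square sequences and Lindel\"of spaces}\label{S:sq}

Let $\mu$ be regular and uncountable. A \emph{$\square(\mu)$-sequence} assigns a
club $C_\alpha\subseteq\alpha$ to each limit $\alpha<\mu$, subject to two
conditions. First, $C_\alpha\cap\delta=C_\delta$ whenever $\delta<\alpha$ is a
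limit point of $C_\alpha$. Second, there is no \emph{thread}, that is, no club
$C\subseteq\mu$ with $C\cap\delta=C_\delta$ for all limit points $\delta<\mu$ of
$C$. The principle $\square(\mu)$ asserts that such a sequence exists. The aim
of this section is the following theorem.

\begin{thm}\label{T:sq}
Suppose that $\mu>2^{\aleph_0}$ is regular and $\square(\mu)$ holds. Then there
are Lindel\"of subspaces $X,Y$ of $2^\mu$ such that $X\times Y$ is not
$(<\mu)$-compact.
\end{thm}

The two spaces will be ideals on $\mu$, and so subgroups of $2^\mu$. We prove
four lemmas.

Fix a $\square(\mu)$-sequence, and put $C_0=\emptyset$ and
$C_{\alpha+1}=\{\alpha\}$. For $\xi<\alpha<\mu$, the \emph{walk} from $\alpha$
to $\xi$ is the sequence $\alpha=\alpha_0>\dots>\alpha_n=\xi$ given by
$\alpha_{k+1}=\min(C_{\alpha_k}\setminus\xi)$. Let
$W(\xi,\alpha)=\{\alpha_1,\dots,\alpha_{n-1}\}$. For a limit ordinal
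$\delta<\alpha$, with walk $\alpha_0>\dots>\alpha_n=\delta$ from $\alpha$, let
\[
V(\delta,\alpha)=
\begin{cases}
W(\delta,\alpha)&\text{if $\delta$ is a limit point of }C_{\alpha_{n-1}},\\
W(\delta,\alpha)\cup\{\delta\}&\text{otherwise.}
\end{cases}
\]
The first lemma is a basic property of walks, see \cite{T}.

\begin{lemma}\label{L:walk}
If $\delta<\alpha$ is a limit ordinal, then for all sufficiently large
$\xi<\delta$ the set $W(\xi,\alpha)$ is the disjoint union of $V(\delta,\alpha)$
and $W(\xi,\delta)$.
\end{lemma}

\begin{proof}
Let $\alpha_0>\dots>\alpha_n$ be the walk from $\alpha$ to $\delta$. For $k<n-1$
we have $\delta\notin C_{\alpha_k}$, so $C_{\alpha_k}\cap\delta$ is bounded in
$\delta$. Hence for large $\xi<\delta$ the walk to $\xi$ begins with
$\alpha_0,\dots,\alpha_{n-1}$. If $C_{\alpha_{n-1}}\cap\delta$ is also bounded,
then for large $\xi$ the next point is $\delta$. Otherwise
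$C_{\alpha_{n-1}}\cap\delta=C_\delta$ and the next point is
$\min(C_\delta\setminus\xi)$. In both cases the walk continues along the walk
from $\delta$ to $\xi$.
\end{proof}

\begin{lemma}\label{L:label}
There are a function $\ell:\mu\to\omega$ and stationary sets $S_i\subseteq\mu$,
$i<\omega$, of ordinals of cofinality $\omega_1$, with the following property.
If $i\ne j$, $\delta\in S_i$, $\alpha\in S_j$ and $\delta<\alpha$, then $\ell$
takes the value $i$ somewhere on $V(\delta,\alpha)$.
\end{lemma}

\begin{proof}
For every stationary set $S$ of limit ordinals there is $\xi$ such that both
$\{\delta\in S:\xi\in C_\delta\}$ and $\{\delta\in S:\xi\notin C_\delta\}$ are
stationary. Suppose not, and let $C$ be the set of $\xi$ for which the first set
is stationary. A diagonal intersection gives a club $D$ such that
$C\cap\delta=C_\delta$ for all $\delta\in S\cap D$. Then $C$ is a thread, a
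contradiction.

Applying this repeatedly, we find $\xi_i$ for $i<\omega$ such that each set
\[
S_i=\{\delta>\sup\nolimits_k\xi_k:\ \operatorname{cf}\delta=\omega_1,\
\xi_i\in C_\delta,\ \xi_k\notin C_\delta\text{ for }k<i\}
\]
is stationary. Let $\ell(\eta)$ be the least $i$ with $\xi_i\in C_\eta$, or $0$
if there is none. Take $\delta,\alpha$ as in the statement, with walk
$\alpha_0>\dots>\alpha_n$. If $\delta\in V(\delta,\alpha)$ we are done.
Otherwise $C_{\alpha_{n-1}}\cap\delta=C_\delta$, so $\ell(\alpha_{n-1})=i$.
Since $\ell(\alpha)=j$, we have $\alpha_{n-1}\ne\alpha$, and so
$\alpha_{n-1}\in V(\delta,\alpha)$.
\end{proof}

Let $H$ be the countable group of finitely supported functions
$\omega\to\mathbb Z$, and write $h\cdot v=\sum_ih(i)v(i)$ for $h,v\in H$. For
$h\in H$ define
\[
c_h(\xi,\alpha)=\sum_{\eta\in W(\xi,\alpha)}h(\ell(\eta)).
\]
Let $v(\delta,\alpha)\in H$ have as its $i$-th entry the number of
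$\eta\in V(\delta,\alpha)$ with $\ell(\eta)=i$. By Lemma \ref{L:walk}, if
$\delta<\alpha$ is a limit ordinal then
\begin{equation}\label{E:add}
c_h(\xi,\alpha)=h\cdot v(\delta,\alpha)+c_h(\xi,\delta)
\quad\text{for all sufficiently large }\xi<\delta.
\end{equation}
It follows that
\begin{equation}\label{E:coh}
\sup_{\xi<\alpha}|c_h(\xi,\alpha)-c_h(\xi,\gamma)|<\infty
\quad\text{whenever }\alpha<\gamma<\mu.
\end{equation}
Indeed, otherwise take the least $\delta\le\alpha$ such that the difference is
unbounded on $\delta$. Then $\delta$ is a limit ordinal. By \eqref{E:add} the
difference is constant on a final segment of $\delta$, against the minimality of
$\delta$.

A \emph{spread} is a family of $\mu$ pairwise disjoint nonempty finite subsets
of $\mu$. Call $h\in H$ \emph{good} if for every spread $\Sp$ there is
$\alpha<\mu$ such that for every $n<\omega$, some $s\in\Sp$ satisfies
$s\subseteq\alpha$ and $c_h(\xi,\alpha)>n$ for all $\xi\in s$. Otherwise call
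$h$ \emph{bad}.

\begin{lemma}\label{L:good}
There is $h\in H$ such that both $h$ and $-h$ are good.
\end{lemma}

\begin{proof}
For each bad $h$ fix a spread $\Sp_h$ witnessing this. Let $D$ be the club of
limit $\delta<\mu$ such that for all bad $h$ and all $\eta<\delta$, the interval
$(\eta,\delta)$ includes a member of $\Sp_h$. For bad $h$ and $\delta\in D$ of
cofinality $\omega_1$, let $m_h(\delta)$ be the largest integer $m$ such that
\[
(\forall\eta<\delta)(\exists s\in\Sp_h)\
\bigl[s\subseteq(\eta,\delta)\text{ and }c_h(\xi,\delta)\ge m
\text{ for all }\xi\in s\bigr].
\]
Some integer has this property because $\operatorname{cf}\delta>\omega$. There
is a largest one by the choice of $\Sp_h$. Since $H$ is countable and
$\mu>2^{\aleph_0}$, there are stationary sets $T_i\subseteq S_i\cap D$ on which
every $m_h$ is constant, say with value $m_h^i$.

Let $i\ne j$, and choose $\alpha\in T_j$ that is a limit point of $T_i$. As
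$\operatorname{cf}\alpha>\omega$, there is $v_{ij}\in H$ such that
$v(\delta,\alpha)=v_{ij}$ for cofinally many $\delta\in T_i\cap\alpha$. The
entries of $v_{ij}$ are non-negative, and $v_{ij}(i)\ge1$ by Lemma
\ref{L:label}. Applying \eqref{E:add} at these $\delta$ we get
$m_h^j\ge h\cdot v_{ij}+m_h^i$ for every bad $h$.

For $i\ge1$ put $z_i=v_{i0}+v_{0i}$. Adding the inequalities for $(i,0)$ and
$(0,i)$, we obtain
\[
h\cdot z_i\le0\quad\text{for all bad $h$ and all }i\ge1.
\]
Choose $i>1$ with $z_1(i)=0$. Let $h(1)=1$ and $h(i)=-z_i(1)-1$, and let $h$
vanish elsewhere. Then $h\cdot z_1>0$ and $(-h)\cdot z_i>0$. Hence neither $h$
nor $-h$ is bad.
\end{proof}

Let $\I_h$ be the ideal of bounded sets $A\subseteq\mu$ such that
$c_h(\cdot,\alpha)$ is bounded above on $A\cap\alpha$ for every $\alpha<\mu$. By
\eqref{E:coh}, a set $A\subseteq\alpha$ is in $\I_h$ as soon as
$c_h(\cdot,\alpha)$ is bounded above on $A$. Therefore
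\[
\I_h\cap\PP(\alpha)=\bigcup_{n<\omega}\PP(\{\xi<\alpha:c_h(\xi,\alpha)\le n\}),
\]
which is a $\sigma$-compact subspace of $2^\mu$.

\begin{lemma}\label{L:lind}
If $h$ is good, then $\I_h$ is Lindel\"of.
\end{lemma}

\begin{proof}
We first note that every spread has a countable subfamily such that each
$A\in\I_h$ is disjoint from one of its members. Namely, take $\alpha$ as in the
definition of goodness, and for each $n$ take a member $s_n\subseteq\alpha$ on
which $c_h(\cdot,\alpha)>n$.

For finite $a,b\subseteq\mu$ let
$O(a,b)=\{A\in\I_h:a\subseteq A,\ A\cap b=\emptyset\}$. Let $\UU$ be a cover of
$\I_h$ by sets of this form. Call a pair $(a,r)$ of finite sets
\emph{persistent} if for every $\eta<\mu$ there is a finite
$b\subseteq r\cup(\mu\setminus\eta)$ with $O(a,b)\in\UU$.

If $(a,r)$ is persistent, then countably many members of $\UU$ cover $O(a,r)$.
This is clear if $O(a,b)\in\UU$ for some $b\subseteq r$. Otherwise there is a
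spread consisting of sets $b\setminus r$ with $O(a,b)\in\UU$, and we apply the
first paragraph to it.

Choose $\delta<\mu$ such that for every non-persistent pair of finite subsets of
$\delta$, the failure is witnessed by some $\eta<\delta$. If
$A\in\I_h\cap\PP(\delta)$ and $A\in O(a,b)\in\UU$, then $a\subseteq\delta$, and
$(a,b\cap\delta)$ is persistent by the choice of $\delta$. By
$\sigma$-compactness, $\I_h\cap\PP(\delta)$ is therefore covered by countably
many sets $O(a,r)$ with $a,r\subseteq\delta$ and $(a,r)$ persistent. These sets
cover all of $\I_h$, because membership of $A$ in them depends only on
$A\cap\delta$. So $\UU$ has a countable subcover.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sq}]
Take $h$ from Lemma \ref{L:good}, and let $X=\I_h$ and $Y=\I_{-h}$. Both are
Lindel\"of by Lemma \ref{L:lind}. The open sets
$U_\xi=\{(A,B)\in X\times Y:\xi\notin A\cup B\}$, $\xi<\mu$, cover $X\times Y$.
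For each $\alpha<\mu$, the point
\[
\bigl(\{\xi<\alpha:c_h(\xi,\alpha)\le0\},\
\{\xi<\alpha:c_h(\xi,\alpha)\ge0\}\bigr)
\]
of $X\times Y$ lies in no $U_\xi$ with $\xi<\alpha$. As $\mu$ is regular, there
is no subcover of size $<\mu$.
\end{proof}

\section{A tree of filters}\label{S:tree}

In this section $\kappa$ is weakly compact. We build a tree of attempts to
measure more and more subsets of $\kappa$, taking $\kappa$ of them at a time.
The sets to be measured at a node are first pulled back along a function
attached to that node. As a result, they are already measured by the filters at
all incomparable nodes (Lemma \ref{L:local}).

A \emph{node} is a function $t:\eta\to2^\kappa$, whose \emph{length} $\eta$ is
less than $\kappa^+$. Nodes are ordered by inclusion. A \emph{rule} $\sigma$
assigns to every node $t$ a family $\sigma(t)$ of at most $\kappa$ subsets of
$\kappa$. Fix surjections $e_\eta:\kappa\to\eta$ for $0<\eta<\kappa^+$. We
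abbreviate $\{\alpha<\kappa:f(\alpha)=g(\alpha)\}$ to $\{f=g\}$, and similarly
for other relations.

\begin{defn}\label{D:tree}
Given a rule $\sigma$, we define the following objects by recursion on the
length $\eta$ of a node $t$.
\begin{enumerate}[(i)]
\item For $\xi<\eta$ and $i<\kappa$, let $R^t_{\xi,i}$ be $E^{t\rest\xi}_i$ if
$t(\xi)(i)=1$, and $\kappa\setminus E^{t\rest\xi}_i$ otherwise.
\item For $\beta<\kappa$, let $G^\emptyset_\beta$ be the interval
$(\beta,\kappa)$. If $\eta>0$, let
\[
G^t_\beta=\bigcap_{i,j\le\beta}
\bigl(G^{t\rest e_\eta(j)}_\beta\cap R^t_{e_\eta(j),i}\bigr).
\]
\item Let $\pi_t(\alpha)$ be the least $\beta$ with $\alpha\notin G^t_\beta$.
Let $\GG_t$ be the family of subsets of $\kappa$ that include some $G^t_\beta$.
\item Let $\langle E^t_i:i<\kappa\rangle$ list, with repetitions allowed, the
sets $\pi_t^{-1}[A]$ for $A\in\sigma(t)$ and the sets $\{\pi_t=\pi_s\}$ for
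nodes $s\subseteq t$.
\end{enumerate}
The node $t$ is \emph{live} if $\emptyset\notin\GG_t$.
\end{defn}

By induction, $G^t_\beta\subseteq(\beta,\kappa)$, and these sets decrease as
$\beta$ grows. So $\pi_t:\kappa\to\kappa$ is well defined and
$G^t_\beta=\{\pi_t>\beta\}$. The value $\sigma(t)$ is not used before step (iv).
We may therefore define a rule along with the recursion, letting $\sigma(t)$
depend on the objects constructed up to step (iii).

\begin{thm}\label{T:tree}
Suppose that $\kappa$ is $2^\kappa$-square compact, and let $\sigma$ be a rule.
\begin{enumerate}[{\rm (1)}]
\item There is a live node of length $\omega$.
\item If $(*)$ holds, then there is $b:\kappa^+\to2^\kappa$ such that
$b\rest\eta$ is live for all $\eta<\kappa^+$.
\end{enumerate}
\end{thm}

Let $\A_t$ be the $(<\kappa)$-algebra on $\kappa$ generated by the singletons
and the sets $E^s_i$ for $s\subsetneq t$ and $i<\kappa$. Let $\B_t$ be the one
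generated by $\A_t$ and the sets $E^t_i$. Both have size $\kappa$. By induction
$G^t_\beta\in\A_t$, so all fibres of $\pi_t$ are in $\A_t$. A
\emph{$t$-function} is a function from $\kappa$ to an ordinal $\delta<\kappa$
whose fibres belong to $\B_t$.

\begin{lemma}\label{L:basic}
Let $t$ be a node.
\begin{enumerate}[{\rm (1)}]
\item $\GG_t$ is the least family that contains all intervals $(\beta,\kappa)$
and all sets $R^t_{\xi,i}$, and is closed under supersets and intersections of
fewer than $\kappa$ sets.
\item If $s\subseteq t$, then $\GG_s\subseteq\GG_t$ and
$\{\pi_t\le\pi_s\}\in\GG_t$.
\item If $s$ and $t$ are incomparable, then some member of $\GG_s$ has its
complement in $\GG_t$.
\item If $t$ is live, then $\GG_t$ is a $(<\kappa)$-complete filter measuring
every set in $\A_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $\GG_t$ contains the sets listed in (1), and it has the closure
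properties because $\kappa$ is regular. Conversely, $R^s_{\xi,i}=R^t_{\xi,i}$
whenever $s\subseteq t$ and the former is defined. So by induction every
$G^t_\beta$ is an intersection of fewer than $\kappa$ of the listed sets. This
proves (1), and (3), (4) and the inclusion in (2) follow from it.

Let $s=t\rest e_\eta(j)$, where $\eta$ is the length of $t$, and suppose that
$\pi_t(\alpha)>j$. For all $\beta$ with $j\le\beta<\pi_t(\alpha)$ we have
$\alpha\in G^t_\beta\subseteq G^s_\beta$. Hence
$\pi_s(\alpha)\ge\pi_t(\alpha)$. Thus $G^t_j\subseteq\{\pi_t\le\pi_s\}$.
\end{proof}

\begin{lemma}\label{L:local}
Let $s$ and $t$ be nodes.
\begin{enumerate}[{\rm (1)}]
\item If $t\subseteq s$, $\beta<\kappa$ and $E\in\B_s$, then
$E\setminus G^t_\beta\in\A_t$.
\item If $t$ is live and $t\not\subseteq s$, then $\GG_t$ measures every set in
$\B_s$. Consequently, every $s$-function is constant on a member of $\GG_t$.
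\end{enumerate}
\end{lemma}

\begin{proof}
(1) The family $\CC=\{E\subseteq\kappa:E\setminus G^t_\beta\in\A_t\}$ is a
$(<\kappa)$-algebra including $\A_t$. We show $\B_s\subseteq\CC$ by induction on
the length of $s\supseteq t$. The induction hypothesis gives
$\A_s\subseteq\CC$, so we need only consider $E=E^s_i$. By Lemma
\ref{L:basic}(2) there is $\gamma$ with $G^s_\gamma\subseteq G^t_\beta$. The set
$E\setminus G^s_\gamma=E\cap\{\pi_s\le\gamma\}$ is a union of fewer than
$\kappa$ sets of the form $\{\pi_s=\zeta\}\cap\{\pi_r=\zeta\}$ with
$r\subseteq s$. So it belongs to $\A_s\subseteq\CC$. It agrees with $E$ outside
$G^t_\beta$, and therefore $E\in\CC$.

(2) If $s\subsetneq t$, then $\B_s\subseteq\A_t$ and Lemma \ref{L:basic}(4)
applies. Otherwise let $\xi$ be least with $s(\xi)\ne t(\xi)$, and put
$r=s\rest(\xi+1)$. Then $\A_r=\B_{t\rest\xi}\subseteq\A_t$. By Lemma
\ref{L:basic}(3) there is $\beta$ with $\kappa\setminus G^r_\beta\in\GG_t$. For
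$E\in\B_s$, part (1) gives $E\setminus G^r_\beta\in\A_r$. So $\GG_t$ measures
$E\setminus G^r_\beta$, and hence $E$. The last assertion follows by
$(<\kappa)$-completeness.
\end{proof}

The next two lemmas turn a failure of either conclusion of Theorem \ref{T:tree}
into $(<\kappa)$-compact subspaces of $\bk$.

\begin{lemma}\label{L:omega}
If no node of length $\omega$ is live, then there are two $(<\kappa)$-compact
subspaces of $\bk$ whose intersection is $\kappa$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of nodes $z$ of length $\omega$ such that every $z\rest n$ is
live. Fix $z\in Z$. Since $z$ is not live, fewer than $\kappa$ of the generators
of $\GG_z$ listed in Lemma \ref{L:basic}(1) have empty intersection. Each of
them lies in some $\GG_{z\rest n}$. So there are $\beta_n<\kappa$ with
$\bigcap_nG^{z\rest n}_{\beta_n}=\emptyset$. Let $\rho_z(\alpha)$ be the least
$n$ with $\alpha\notin G^{z\rest n}_{\beta_n}$. Then $\rho_z:\kappa\to\omega$ is
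a $z$-function, and $\{\rho_z>n\}\in\GG_{z\rest n}$ for all $n$. Put
\[
K_z=\{u\in\bk:\GG_{z\rest n}\subseteq u\text{ for all }n<\omega\}.
\]
The sets $K_z$ are compact, pairwise disjoint and disjoint from $\kappa$. For a
dense set $D\subseteq\omega^*$ let
\[
X_D=\kappa\cup\bigcup_{z\in Z}\{u\in K_z:\rho_z(u)\in D\}.
\]
There are disjoint dense sets $D,D'\subseteq\omega^*$, for example the orbit of
a point under the permutations of $\omega$ and its complement. For these we have
$X_D\cap X_{D'}=\kappa$. It remains to prove that $X=X_D$ is
$(<\kappa)$-compact for every dense $D$.

Each non-principal $u\in X$ includes all $\GG_{y\rest n}$ for some $y\in Z$. So
Lemma \ref{L:local}(2), applied to $y\rest n$ for large $n$, gives two facts.
\begin{enumerate}[(a)]
\item If $u\in X$ and $t$ has finite length, then $u\cap\B_t$ is closed under
intersections of fewer than $\kappa$ sets.
\item If $z\in Z$ and $u\in X\setminus K_z$, then $\rho_z(u)$ is principal.
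\end{enumerate}

Let $\F$ be a $(<\kappa)$-complete filter on $X$. If $\GG_\emptyset$ is not
compatible with $\F$, then $\F$ contains a bounded subset of $\kappa$. In that
case some singleton is $\F$-positive, and we have a cluster point. So assume
that $\GG_\emptyset$ is compatible with $\F$.

Suppose that $t$ has finite length $n$ and $\GG_t$ is compatible with $\F$. By
Lemma \ref{L:ext}, extend $\F[\GG_t]$ to a $(<\kappa)$-complete filter $\F'$
measuring all $[E^t_i]$. Let $t'\supseteq t$ be the node of length $n+1$ such
that $t'(n)(i)=1$ exactly when $[E^t_i]\in\F'$. By (a), for all $\beta<\kappa$,
\[
\Bigl[\bigcap_{i\le\beta}R^{t'}_{n,i}\Bigr]
=\bigcap_{i\le\beta}[R^{t'}_{n,i}]\in\F'.
\]
By Lemma \ref{L:basic}(1), $\GG_{t'}$ is compatible with $\F$. Repeating this
step, we obtain $z\in Z$ such that every $\GG_{z\rest n}$ is compatible with
$\F$.

The set $X\cap K_z$ is the union of the compact sets
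$\{u\in K_z:\rho_z(u)=v\}$, $v\in D$. If one of them is $\F$-positive, then it
contains a cluster point of $\F$. Otherwise $X\setminus K_z\in\F$, because
$|D|<\kappa$. By (b) and countable completeness, for each $n$ there is then
$m_n>n$ such that $[\{\rho_z=m_n\}]$ is $\F[\GG_{z\rest n}]$-positive. By
density, choose $v\in D$ containing $\{m_n:n<\omega\}$.

Given $a\in v$ and $G\in\GG_{z\rest k}$, there is $n\ge k$ with $m_n\in a$.
Hence $[G\cap\rho_z^{-1}[a]]$ is $\F$-positive. By Observation \ref{O:comp},
$\F$ has a cluster point $u\in\bk$ containing all such sets
$G\cap\rho_z^{-1}[a]$. Then $u\in K_z$ and $\rho_z(u)=v$, so $u\in X$.
\end{proof}

For $p\in\omega^*$, let $Y_p$ be the set of $u\in\bk$ with the following
property: for every node $s$ and every $s$-function $f:\kappa\to\delta$, there
is $g:\omega\to\delta$ with $f(u)=g(p)$. Constant functions $g$ show that
$\kappa\subseteq Y_p$.

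\begin{lemma}\label{L:long}
If there is no chain of $\kappa^+$ live nodes, then $Y_p$ is
$(<\kappa)$-compact for every $p\in\omega^*$.
\end{lemma}

\begin{proof}
Let $\F$ be a $(<\kappa)$-complete filter on $X=Y_p$. Let $T$ be the set of
nodes $t$ such that $\GG_t$ is compatible with $\F$. All nodes in $T$ are live.

Suppose first that $T$ has pairwise incomparable elements $t_n$, $n<\omega$. By
Observation \ref{O:comp}, choose cluster points $u_n\in\bk$ of $\F$ with
$\GG_{t_n}\subseteq u_n$. Then
\[
u=\{E\subseteq\kappa:\{n:E\in u_n\}\in p\}
\]
is also a cluster point of $\F$. Let $f$ be an $s$-function. There is at most
one $n$ with $t_n\subseteq s$. For every other $n$, Lemma \ref{L:local}(2) shows
that $f$ has a constant value $g(n)$ on a member of $u_n$. Defining $g$
arbitrarily at the exceptional $n$, we have $f(u)=g(p)$. So $u\in Y_p$.

Now suppose that $T$ has no infinite antichain. The relation
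$\kappa^+\to(\kappa^+,\omega)^2$ of \cite{DM} gives $|T|\le\kappa$. Hence the
$(<\kappa)$-algebra $\CC$ generated by the singletons and
$\bigcup_{t\in T}\B_t$ has size $\kappa$. By Lemma \ref{L:ext}, extend $\F$ to a
$(<\kappa)$-complete filter $\F'$ measuring $[E]$ for all $E\in\CC$.

We claim that $\F'$ measures $[E]$ for every node $s$ and every $E\in\B_s$. This
is clear if $s\in T$. Otherwise let $t\subseteq s$ be the shortest initial
segment outside $T$. Then $\A_t\subseteq\CC$, and
$[\kappa\setminus G^t_\beta]\in\F$ for some $\beta$. So $[E]$ agrees with
$[E\setminus G^t_\beta]$ on a member of $\F$. Since
$E\setminus G^t_\beta\in\CC$ by Lemma \ref{L:local}(1), the claim follows.

Let $u\in\bk$ be a cluster point of $\F'$, and let $f:\kappa\to\delta$ be an
$s$-function. By the claim, $\F'$ measures the sets $[f^{-1}[a]]$ for
$a\subseteq\delta$, and there are fewer than $\kappa$ of them. So the map
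$u'\mapsto f(u')$ is constant on a member of $\F'$. Its value there has the form
$g(p)$, since that member is a nonempty subset of $Y_p$. By continuity
$f(u)=g(p)$. Thus $u\in Y_p$, and $u$ is a cluster point of $\F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:tree}]
The discrete space $\kappa$ is not $(<\kappa)$-compact. So (1) follows from
Lemma \ref{L:omega} and Observation \ref{O:prod}.

For (2), let $p,q$ witness $(*)$, and suppose that there is no such $b$. Initial
segments of live nodes are live, so there is no chain of $\kappa^+$ live nodes.
By Lemma \ref{L:long} and Observation \ref{O:prod}, $Y_p\cap Y_q$ is
$(<\kappa)$-compact. The intervals $(\beta,\kappa)$ generate a
$(<\kappa)$-complete filter on this space. Let $u\in Y_p\cap Y_q$ be a cluster
point of that filter, so that $u$ contains all these intervals.

For every $s$-function $f$, the ultrafilter $f(u)$ is an image of both $p$ and
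$q$. It contains a countable set, so by $(*)$ it is principal. It follows that
$u\cap\B_s$ is closed under intersections of fewer than $\kappa$ sets. Indeed,
given $A_i\in u\cap\B_s$ for $i<\delta<\kappa$, let $f(\alpha)$ be the least $i$
with $\alpha\notin A_i$, or $\delta$ if there is none. This $s$-function is
constant on a member of $u$, and its value there can only be $\delta$.

Define $b:\kappa^+\to2^\kappa$ recursively, letting $b(\xi)(i)=1$ exactly when
$E^{b\rest\xi}_i\in u$. For $t=b\rest\eta$, the generators of $\GG_t$ listed in
Lemma \ref{L:basic}(1) all lie in $u\cap\B_t$. So $\GG_t\subseteq u$, and $t$ is
live. This contradicts our assumption.
\end{proof}

\section{Ramsey and measurable cardinals}\label{S:large}

Recall that $\kappa$ is \emph{Ramsey} if for every $f:[\kappa]^{<\omega}\to2$
there is $A\in[\kappa]^\kappa$ such that $f$ is constant on each $[A]^n$. It is
\emph{$\Pi^1_n$-indescribable} if for every $R\subseteq V_\kappa$, each
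$\Pi^1_n$ sentence true in $(V_\kappa,\in,R)$ is true in
$(V_\alpha,\in,R\cap V_\alpha)$ for some $\alpha<\kappa$. We obtain the
following theorem by applying Theorem \ref{T:tree} to suitable rules.

\begin{thm}\label{T:large}
Suppose that $\kappa$ is uncountable and $2^\kappa$-square compact.
\begin{enumerate}[{\rm (1)}]
\item $\kappa$ is Ramsey, and it is $\Pi^1_n$-indescribable for all $n<\omega$.
\item If $2^\kappa=\kappa^+$ and $(*)$ holds, then $\kappa$ is measurable.
\end{enumerate}
\end{thm}

We assume the hypothesis of the theorem throughout this section. By Theorem
\ref{T:wc}, $\kappa$ is weakly compact, so Section \ref{S:tree} applies. The
first lemma undoes the pulling back along the functions $\pi_t$.

\begin{lemma}\label{L:stab}
Let $\sigma$ be a rule, $\eta\le\kappa^+$ a limit ordinal and
$b:\eta\to2^\kappa$. Suppose that a $(<\kappa)$-complete filter $\GG$ on
$\kappa$ includes $\GG_{b\rest\xi}$ for all $\xi<\eta$. Then there are
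$\xi_0<\eta$ and a $(<\kappa)$-complete filter $\UU$ on $\kappa$, containing all
intervals $(\beta,\kappa)$, with the following property. If $\xi_0\le\xi<\eta$
and $A\in\sigma(b\rest\xi)$, then $\UU$ measures $A$, and
\[
A\in\UU\quad\Longleftrightarrow\quad
\pi_{b\rest\xi}^{-1}[A]\in\GG_{b\rest(\xi+1)}.
\]
\end{lemma}

\begin{proof}
Write $\pi_\xi$ for $\pi_{b\rest\xi}$. For $\xi<\zeta<\eta$, the filter $\GG$
contains $\{\pi_\zeta\le\pi_\xi\}$ by Lemma \ref{L:basic}(2). It measures
$\{\pi_\zeta=\pi_\xi\}$, which is one of the sets $E^{b\rest\zeta}_i$. So it
contains either $\{\pi_\zeta=\pi_\xi\}$ or $\{\pi_\zeta<\pi_\xi\}$. By countable
completeness, there is no infinite sequence of ordinal-valued functions that is
strictly decreasing modulo $\GG$. Hence there is $\xi_0$ with
$\{\pi_\xi=\pi_{\xi_0}\}\in\GG$ whenever $\xi_0\le\xi<\eta$.

Let $\UU=\{A\subseteq\kappa:\pi_{\xi_0}^{-1}[A]\in\GG\}$. It contains
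$(\beta,\kappa)$ because $\{\pi_{\xi_0}>\beta\}\in\GG$. The remaining assertions
hold because $\GG_{b\rest(\xi+1)}$ measures $\pi_\xi^{-1}[A]$ for all
$A\in\sigma(b\rest\xi)$.
\end{proof}

\begin{lemma}\label{L:amen}
For every $x\in H(\kappa^+)$ there are a transitive $M\prec H(\kappa^+)$ with
$\kappa,x\in M$ and a $(<\kappa)$-complete filter $\UU$ on $\kappa$ such that:
\begin{enumerate}[{\rm (1)}]
\item $\UU$ contains all intervals $(\beta,\kappa)$ and measures every set in
$\PP(\kappa)\cap M$;
\item if $\langle A_i:i<\kappa\rangle\in M$ is a sequence of subsets of
$\kappa$, then $\{i:A_i\in\UU\}\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define a rule along with the recursion of Definition \ref{D:tree}. For $t$ of
finite length, choose $M_t\prec H(\kappa^+)$ of size $\kappa$ with
$\kappa\cup\{\kappa,x\}\subseteq M_t$. Such a model is transitive. If $t$ has an
immediate predecessor $s$, we also require that $M_s$ and
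\[
\UU_t=\{A\in\sigma(s):\pi_s^{-1}[A]\in\GG_t\}
\]
be elements of $M_t$. Put $\sigma(t)=\PP(\kappa)\cap M_t$. For $t$ of infinite
length put $\sigma(t)=\emptyset$.

By Theorem \ref{T:tree}(1) there is a live node $z$ of length $\omega$. Apply
Lemma \ref{L:stab} to $b=z$ and $\GG=\GG_z$, obtaining $n_0<\omega$ and $\UU$.
Let $M$ be the union of the elementary chain
$\langle M_{z\rest n}:n<\omega\rangle$. Then (1) holds. A sequence as in (2)
belongs to $M_{z\rest n}$ for some $n\ge n_0$, and then
$\{i:A_i\in\UU\}=\{i:A_i\in\UU_{z\rest(n+1)}\}\in M$.
\end{proof}

Condition (2) is known as weak amenability. The passage from it to Theorem
\ref{T:large}(1) is standard, see \cite{G}. We include the argument because our
filter need not be normal.

\begin{proof}[Proof of Theorem \ref{T:large}]
(1) Let $f:[\kappa]^{<\omega}\to2$, and apply Lemma \ref{L:amen} to $x=f$. Put
$f_0=f$. Given $f_k\in M$, let $f_{k+1}(a)$ be the $\varepsilon<2$ for which
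$\{\alpha:f_k(a\cup\{\alpha\})=\varepsilon\}\in\UU$. Then $f_{k+1}\in M$ by weak
amenability. Using $(<\kappa)$-completeness, choose an increasing sequence
$\langle\alpha_\xi:\xi<\kappa\rangle$ in $\kappa$ such that
$f_k(a\cup\{\alpha_\xi\})=f_{k+1}(a)$ for all $k$ and all finite
$a\subseteq\{\alpha_\zeta:\zeta<\xi\}$. On $n$-element subsets of this sequence,
$f$ has the constant value $f_n(\emptyset)$. So $\kappa$ is Ramsey.

Next let $R\subseteq V_\kappa$, and let $\varphi$ be a second order sentence
true in $(V_\kappa,\in,R)$. Apply Lemma \ref{L:amen} to $x=(V_\kappa,R)$, and
form the ultrapower of $M$ by $\UU$ using the functions on $\kappa$ that belong
to $M$. \L o\'s's theorem holds because $M\prec H(\kappa^+)$, and the ultrapower
is well-founded because $\UU$ is countably complete. We obtain an elementary
embedding $j:M\to N$ with $N$ transitive. By $(<\kappa)$-completeness, $j$ is
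the identity on $V_\kappa$ and $V_\kappa^N=V_\kappa$. The identity function
shows that $j(\kappa)>\kappa$.

The models $M$ and $N$ contain the same subsets of $V_\kappa$. If $B\in M$ is
such a subset, then $B=j(B)\cap V_\kappa\in N$. If $B\in N$ is one, represented
by $g$, then $B=\{y\in V_\kappa:\{\alpha:y\in g(\alpha)\}\in\UU\}$, which is in
$M$ by weak amenability. Since $M\prec H(\kappa^+)$, the statement
``$(V_\kappa,\in,R)\models\varphi$'' holds in $M$, and therefore in $N$. So
$\kappa$ witnesses in $N$ that
$(V_\alpha,\in,j(R)\cap V_\alpha)\models\varphi$ for some $\alpha<j(\kappa)$. By
elementarity, and since $V_\kappa\subseteq M$, there is $\alpha<\kappa$ with
$(V_\alpha,\in,R\cap V_\alpha)\models\varphi$.

(2) Write $\PP(\kappa)=\{A_\xi:\xi<\kappa^+\}$, and let
$\sigma(t)=\{A_\xi:\xi<\eta\}$ when $t$ has length $\eta$. Take $b$ from Theorem
\ref{T:tree}(2). The increasing union
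$\GG=\bigcup_{\eta<\kappa^+}\GG_{b\rest\eta}$ is a $(<\kappa)$-complete filter.
The filter $\UU$ given by Lemma \ref{L:stab} measures every $A_\xi$. So it is a
non-principal $(<\kappa)$-complete ultrafilter on $\kappa$.
\end{proof}

The hypothesis $(*)$ was needed only to separate $Y_p$ from $Y_q$, and
$2^\kappa=\kappa^+$ only to exhaust $\PP(\kappa)$ along one branch. We have not
been able to remove either.

\begin{prob}
Does ZFC prove that every uncountable $2^\kappa$-square compact cardinal
$\kappa$ is measurable?
\end{prob}

\section{Consistency strength of $\lambda$-square compactness}\label{S:main}

We now collect our results.

\begin{thm}\label{main}
Let $\kappa$ be an uncountable cardinal.
\begin{enumerate}[{\rm (1)}]
\item If $\kappa$ is $\lambda$-square compact, then $\square(\mu)$ fails for
every regular $\mu$ with $\kappa\le\mu\le\lambda$.
\item If $\kappa$ is $\kappa^+$-square compact, then there is an inner model
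with a proper class of strong cardinals and a proper class of Woodin cardinals.
\item If $\kappa$ is $2^\kappa$-square compact, then $\kappa$ is Ramsey and
$\Pi^1_n$-indescribable for all $n$, and the weakly compact cardinals are
stationary in $\kappa$.
\item If $2^{\aleph_0}=\aleph_1$, $2^\kappa=\kappa^+$ and $\kappa$ is
$\kappa^+$-square compact, then $\kappa$ is measurable.
\end{enumerate}
\end{thm}

\begin{proof}
In each item $\kappa$ is weakly compact, and so inaccessible, by Theorem
\ref{T:wc} (in (1) we may assume $\lambda\ge\kappa$).

(1) We have $\mu>2^{\aleph_0}$. If $\square(\mu)$ held, Theorem \ref{T:sq} would
give two Lindel\"of spaces of weight $\le\lambda$ whose product is not
$(<\kappa)$-compact. This contradicts Observation \ref{O:prod}.

(2) Jensen, Schimmerling, Schindler and Steel \cite{JSSS} proved that such an
inner model exists if $\square(\kappa)$ and Jensen's $\square_\kappa$ both fail
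at a regular $\kappa\ge\aleph_3$ with $\nu^{\aleph_0}<\kappa$ for all
$\nu<\kappa$. Since $\square_\kappa$ implies $\square(\kappa^+)$, both failures
follow from (1).

(3) Apply Theorem \ref{T:large}(1). For the last assertion, let
$C\subseteq\kappa$ be a club. Reflect from $(V_\kappa,\in,C)$ the second order
sentence saying that the height of the structure is weakly compact and that $C$
is unbounded in it.

(4) This is Theorem \ref{T:large}(2), since CH implies $(*)$.
\end{proof}

\begin{cor}\label{C:first}
The first weakly compact cardinal $\kappa$ is $\kappa$-square compact but not
$2^\kappa$-square compact. In $L$, every weakly compact $\kappa$ is
$\kappa$-square compact but not $\kappa^+$-square compact.
\end{cor}

\begin{proof}
Combine Theorem \ref{T:wc} with items (3) and (1) of Theorem \ref{main}, using
that $\square_\kappa$ holds in $L$.
\end{proof}

Marun \cite{Mar} asked whether $\lambda$-square compactness can hold while
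$\mu$-square compactness fails, for $\kappa\le\lambda<\mu$. The corollary gives
a positive answer for $\lambda=\kappa$ and every $\mu>\kappa$.

Corollary \ref{C:first} conflicts with \cite[Theorem 6.1(2)]{BD}, which asserts
the consistency of the first weakly compact $\kappa$ being $2^\kappa$-square
compact. The proof there rests on a theorem of Cody, Gitik, Hamkins and Schanker
\cite{CGHS}: if $\kappa$ is nearly $\theta$-supercompact and
$\theta^{<\kappa}=\theta$, then in a forcing extension preserving the cardinals
above $\kappa$, it is the first weakly compact cardinal and is still nearly
$\theta$-supercompact. In \cite{BD} this extension is taken to satisfy
$2^\kappa=\theta$. However, a nearly $2^\kappa$-supercompact cardinal is
measurable, as all subsets of $\kappa$ can then be measured at once. So the
extension satisfies $2^\kappa>\theta$. What the argument of \cite{BD} does show
is that the first weakly compact cardinal can be $\theta$-square compact for a
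prescribed $\theta$, with $2^\kappa$ pushed above $\theta$.

Read in this way, their result shows that the weight $2^\kappa$ in Theorem
\ref{main}(3) cannot be replaced by $\kappa^+$, $\kappa^{++}$ or any other such
$\theta$. The conclusion of Theorem \ref{main}(4) cannot be strengthened to give
a measurable cardinal below $\kappa$, since by Magidor's theorem \cite{Mag} the
first measurable cardinal can be strongly compact. For full square compactness,
a gap remains between Theorem \ref{main} and the upper bound.

\begin{prob}
Is every uncountable square compact cardinal strongly compact? Are the two
notions at least equiconsistent?
\end{prob}

\end{document}
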